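\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\AAA}{\mathfrak{a}}
\newcommand{\CCC}{\mathfrak{c}}
\newcommand{\III}{\mathfrak{i}}
\newcommand{\ZZZ}{\mathfrak{Z}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\Inj}{\mathsf{Inj}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\dg}{\mathrm{dg}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[The characteristic morphism and obstructions]
{The characteristic morphism and obstructions:\\ a direct proof}
\author{Claude}
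\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hochschild class $c$ of degree two of an abelian category $\aaa$ with enough
injectives determines a first order deformation $\aaa_c$, as well as an element
$\chi(c)_M \in \Ext^2_{\aaa}(M,M)$ for each $M \in D^b(\aaa)$. Lowen (2008)
proved that this element is the obstruction to deforming $M$ to $D^b(\aaa_c)$.
We derive her theorem from the definitions by means of one telescoping sum.
The proof uses neither $B_\infty$-structures nor the Morita invariance of
Hochschild cohomology. It also gives the versions of the theorem for
$D^+(\aaa)$ and for the homotopy category of a linear category.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and let $\aaa$ be a $k$-linear abelian category with enough
injectives. Bounded below complexes of injectives with bounded cohomology form
a dg model $D^b_{\dg}(\aaa)$ of the bounded derived category, and its
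Hochschild cohomology is denoted by $HH^{\ast}_{\mathrm{ex}}(\aaa)$
(\cite{keller}, \cite{LV05}). From a Hochschild $2$-cocycle
$\Phi = (\Phi_0,\Phi_1,\Phi_2,\dots)$ on this dg category one can extract two
things. Its component $\Phi_0$ without arguments defines the
\emph{characteristic morphism}
\[
\chi_{\aaa}: HH^2_{\mathrm{ex}}(\aaa) \lra \ZZZ^2(D^b(\aaa))
\]
to the graded centre. Its restriction $\phi$ to the linear category
$\Inj(\aaa)$ deforms the composition of that category, and this determines an
abelian deformation of $\aaa$ over $k[\epsilon] = k[t]/(t^2)$ (\cite{LV06}).
The two are related by the main theorem of \cite{L08}, which we reprove in
this paper (see Theorem \ref{thmabelian}).

\begin{theorem}[Lowen]\label{thmintro}
Let $\aaa_c$ be the first order deformation attached to
$c \in HH^2_{\mathrm{ex}}(\aaa)$, and let $M \in D^b(\aaa)$. Then
$\chi_{\aaa}(c)_M \in \Ext^2_{\aaa}(M,M)$ equals the obstruction class of $M$.
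It is zero if and only if $M \cong \RHom_{k[\epsilon]}(k,\bar M)$ for some
$\bar M \in D^b(\aaa_c)$.
\end{theorem}

Represent $M$ by a complex of injectives $(C,\delta)$. The obstruction class
comes from squaring $\delta$ in the deformed category, so it is given by
$\phi(\delta,\delta)$ up to sign. The difficulty is to compare this with
$\Phi_0(C)$, since $\phi$ only records the values of $\Phi$ on complexes
concentrated in degree zero.

In \cite{L08}, the comparison is made by constructing a $B_\infty$-section of
the restriction map between the Hochschild complexes. Restriction is a
quasi-isomorphism by a Morita invariance theorem \cite[Theorem 4.4.1]{LV05}, so
one may assume that $\Phi$ lies in the image of the section, where $\Phi_0$ can
be read off. The obstruction theory of \cite{L05} then finishes the proof. The
section has been developed further by De Deken and Lowen \cite{DL}. For
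varieties, obstructions were expressed through Atiyah classes by Toda
\cite{toda} and by Huybrechts and Thomas \cite{HT}. An analogue for modules and
classes of degree at least three appears in \cite{RVN}, and Lehmann and Lowen
\cite{LL} interpret Hochschild $2$-classes as extensions of triangulated
categories.

Our approach is to keep the cocycle $\Phi$ as it is and to write down the
homotopy. Let $p_n: C \lra C^n$ be the graded projections. In \S\ref{parhomotopy}
we evaluate the cocycle equations on the strings $(\delta,\dots,\delta,p_m)$
and add them up. The sum telescopes to
\begin{equation}\label{eqintro}
\Phi_0(C) + \phi(\delta,\delta) = \delta h + h\delta,
\qquad\text{where}\qquad
p_n h = \sum_{r \geq 1} \pm\, \Phi_r(\delta,\dots,\delta,p_{n-r+1}).
\end{equation}
This identity replaces both the $B_\infty$-section and Morita invariance. In
\S\ref{pardef} we prove the little obstruction theory that is needed, and deduce
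Theorem \ref{thmintro} together with its variants
\cite[Theorem 4.8, Corollary 4.9]{L08}. Apart from standard homological
algebra, the only result we import is the correspondence of \cite{LV06} by
which $\aaa_c$ is defined.

Inserting a differential into a Hochschild cochain is a familiar device for
twisted complexes, and it is the idea behind Lowen's section. The arguments of
\S\ref{parlin} and \S\ref{parobs} are short forms of arguments in \cite{L05}
and \cite{L08}; squaring a lifted differential to obtain a natural operator of
degree two goes back at least to Eisenbud \cite{eisenbud}. Our contribution is
the identity \eqref{eqintro} for an arbitrary cocycle, which we have not seen
elsewhere.

\section{Hochschild cocycles on dg categories}

This section fixes notation and recalls the definitions. All categories are
$k$-linear, and they are made small by a suitable choice of universe.

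\subsection{The cocycle equations}
Let $\CCC$ be a dg category with differential $d$. A Hochschild $n$-cochain is
a sequence $\Phi = (\Phi_r)_{r \geq 0}$, where $\Phi_r$ is a multilinear
operation of degree $n-r$ taking composable morphisms $f_1,\dots,f_r$ to a
morphism with the same source and target as $f_1 \cdots f_r$. In particular,
$\Phi_0$ is a family of elements $\Phi_0(C) \in \CCC(C,C)^n$. Infinitely many
$\Phi_r$ may be nonzero.

We use the signs of \cite[\S 2.7]{L08}. The Hochschild differential sends an
operation $\psi$ of arity $r$ to $(-1)^{r+1}(\partial\psi + b\psi)$, where
$\partial$ is the graded commutator with $d$ and $b$ is the classical Hochschild
differential with Koszul signs. So a $2$-cochain is a cocycle when
$d\Phi_0(C) = 0$ for all $C$ and $\partial \Phi_r = b\Phi_{r-1}$ for all
$r \geq 1$. Written out, the latter condition is
\begin{equation}\label{eqcocycle}
\begin{split}
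d\Phi_r(f_1,\dots,f_r)
&- \sum_{i=1}^{r} (-1)^{r+|f_1|+\dots+|f_{i-1}|}\,
   \Phi_r(f_1,\dots,df_i,\dots,f_r)\\
={}& (-1)^{(r-1)|f_1|} f_1\,\Phi_{r-1}(f_2,\dots,f_r)\\
&+ \sum_{i=1}^{r-1} (-1)^i\, \Phi_{r-1}(f_1,\dots,f_if_{i+1},\dots,f_r)\\
&+ (-1)^r\, \Phi_{r-1}(f_1,\dots,f_{r-1})\,f_r .
\end{split}
\end{equation}

\subsection{The zero part}\label{parzero}
For $r=1$ and $f: C \lra D$, equation \eqref{eqcocycle} reads
\begin{equation}\label{eqcentral}
d\Phi_1(f) + \Phi_1(df) = f\,\Phi_0(C) - \Phi_0(D)\,f .
\end{equation}
Hence the classes $[\Phi_0(C)] \in H^2\CCC(C,C)$ commute with all morphisms of
$H^{\ast}\CCC$. That is, they form an element of $\ZZZ^2(H^{\ast}\CCC)$, the
degree two part of the graded centre. They vanish if $\Phi$ is a coboundary.
The \emph{characteristic morphism} of $\CCC$ is the resulting map
\[
\chi_{\CCC}: HH^2(\CCC) \lra \ZZZ^2(H^{\ast}\CCC),
\qquad \chi_{\CCC}([\Phi])_C = [\Phi_0(C)].
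\]

\section{A homotopy for the zero part}\label{parhomotopy}

In this section we show that, on a bounded below complex, the zero part of a
cocycle is determined up to homotopy by the restriction of the cocycle to the
underlying linear category.

\subsection{Complexes over a linear category}
Let $\AAA$ be a linear category, to which we adjoin a zero object if it has
none. Let $\Com(\AAA)$ be the dg category of complexes of $\AAA$-objects and
$K(\AAA)$ its homotopy category. The differential of any complex is written
$\delta$, with components $\delta^n: C^n \lra C^{n+1}$, so that
$df = \delta f - (-1)^{|f|} f\delta$. We view objects of $\AAA$ as complexes
concentrated in degree zero.

Consider a full dg subcategory $\AAA \subset \CCC \subset \Com(\AAA)$ and a
$2$-cocycle $\Phi$ on $\CCC$. There are no nonzero morphisms of degree
$2-r \neq 0$ between objects of $\AAA$. Therefore
\begin{equation}\label{eqdegree}
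\Phi_r|_{\AAA} = 0 \quad \text{for } r \neq 2,
\end{equation}
and the \emph{restriction} $\phi = \Phi_2|_{\AAA}$ is a $2$-cocycle on $\AAA$.
We apply a cochain $\phi$ on $\AAA$ to graded morphisms componentwise:
$\phi(f,g)^i = \phi(f^{i+|g|},g^i)$. For instance, $\phi(\delta,\delta)$ has
components $\phi(\delta^{i+1},\delta^i): C^i \lra C^{i+2}$.

\subsection{Summing the cocycle equations}

\begin{proposition}\label{propkey}
Let $\CCC$, $\Phi$ and $\phi$ be as above, and let $C \in \CCC$ be bounded
below. There is an $h \in \CCC(C,C)^1$ with
\[
\Phi_0(C) + \phi(\delta,\delta) = dh .
\]
\end{proposition}

\begin{proof}
Let $p_n \in \CCC(C,C^n)^{-n}$ be given by the identity of $C^n$, and put
$e_n = (-1)^n\delta^{n-1} \in \AAA(C^{n-1},C^n)$. Since
$p_n\delta = \delta^{n-1}p_{n-1}$, we have
\[
dp_n = -e_np_{n-1}, \qquad de_n = 0, \qquad e_ne_{n-1} = 0 .
\]
For $r \geq 1$ and $m = n-r+1$, define morphisms $C \lra C^n$ by
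\[
x^n_r = \Phi_r(e_n,\dots,e_{m+1},p_m), \qquad
y^n_r = (-1)^r\,\Phi_r(e_n,\dots,e_{m+1},e_mp_{m-1}).
\]
Put also $x^n_0 = 0$ and $y^n_0 = p_n\Phi_0(C)$. Each $x^n_r$ has degree $1-n$.
As $p_m = 0$ for $m \ll 0$, both $x^n_r$ and $y^n_r$ vanish when $n$ is fixed
and $r$ is large.

Evaluate \eqref{eqcocycle} on $(e_n,\dots,e_{m+1},p_m)$. The left hand side is
$dx^n_r + y^n_r$. For $r \geq 2$, the first term on the right is
$e_nx^{n-1}_{r-1}$, and the sum on the right reduces to its last term, which is
$y^n_{r-1}$. For $r = 1$, the sum is empty and the first term is $y^n_0$. By
\eqref{eqdegree}, the final term on the right is zero unless $r = 3$, when it is
$-\phi(e_n,e_{n-1})p_{n-2} = p_n\phi(\delta,\delta)$. So for all $r \geq 1$,
\[
dx^n_r - e_nx^{n-1}_{r-1} = y^n_{r-1} - y^n_r +
\begin{cases} p_n\phi(\delta,\delta) & \text{if } r = 3,\\
0 & \text{otherwise.}\end{cases}
\]
Summing over $r$ and writing $x^n = \sum_r x^n_r$, we get
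\begin{equation}\label{eqsum}
dx^n - e_nx^{n-1} = p_n\bigl(\Phi_0(C) + \phi(\delta,\delta)\bigr).
\end{equation}
A graded morphism to $C$ amounts to the family of its composites with the
$p_n$, so we can define $h$ by $p_nh = (-1)^nx^n$. Then
$dx^n = (-1)^nx^n\delta = p_nh\delta$ and
$-e_nx^{n-1} = \delta^{n-1}p_{n-1}h = p_n\delta h$. The left hand side of
\eqref{eqsum} is thus $p_n\,dh$, for every $n$.
\end{proof}

\section{Deformations}\label{pardef}

We now relate $\phi(\delta,\delta)$ to the problem of lifting complexes, first
for linear categories and then for abelian ones. No boundedness is assumed in
\S\ref{parlin} and \S\ref{parobs} unless it is stated.

\subsection{Linear deformations}\label{parlin}
Let $\phi$ be a $2$-cocycle on $\AAA$. The deformation $\AAA_\phi$ has the
objects of $\AAA$, the morphism modules $k[\epsilon] \otimes_k \AAA(A,B)$, and
the $k[\epsilon]$-bilinear composition determined by
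\[
f \ast g = fg + \epsilon\,\phi(f,g).
\]
The cocycle condition says that $\ast$ is associative, and the identities are
$1 - \epsilon\phi(1,1)$. Setting $\epsilon = 0$ gives the \emph{reduction}
functor $\AAA_\phi \lra \AAA$.

\begin{lemma}\label{lemext}
The formulas
\[
\hat\phi_0(C) = -\phi(\delta,\delta), \qquad
\hat\phi_1(f) = \phi(\delta,f) - (-1)^{|f|}\phi(f,\delta), \qquad
\hat\phi_2(f,g) = \phi(f,g),
\]
with $\hat\phi_r = 0$ for $r \geq 3$, define a $2$-cocycle $\hat\phi$ on
$\Com(\AAA)$ whose restriction is $\phi$.
\end{lemma}

\begin{proof}
Put $\bar d f = \delta \ast f - (-1)^{|f|} f \ast \delta$. For $f$ in
$\Com(\AAA)$ we have $\bar d f = df + \epsilon\hat\phi_1(f)$, and
$\delta \ast \delta = -\epsilon\hat\phi_0$. Associativity of $\ast$ gives
\begin{gather*}
\bar d(\delta \ast \delta) = 0, \qquad
\bar d\,\bar d f = (\delta \ast \delta) \ast f - f \ast (\delta \ast \delta),\\
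\bar d(f \ast g) = (\bar d f) \ast g + (-1)^{|f|} f \ast \bar d g, \qquad
(f \ast g) \ast l = f \ast (g \ast l).
\end{gather*}
The coefficients of $\epsilon$ in these four identities are the equation
$d\hat\phi_0 = 0$ and the equations \eqref{eqcocycle} for $r = 1,2,3$. For
$r \geq 4$, all terms of \eqref{eqcocycle} are zero.
\end{proof}

The cocycle $\hat\phi$ is the one denoted by $\mathrm{embr}_\delta(\phi)$ in
\cite{L08}. Following \cite[Definition 4.7]{L08}, the characteristic morphism
of the linear category $\AAA$ is
\[
\chi_{\AAA}: HH^2(\AAA) \lra \ZZZ^2(K(\AAA)), \qquad
\chi_{\AAA}([\phi]) = \chi_{\Com(\AAA)}([\hat\phi]).
\]
It is well defined because
$(b\theta)(\delta,\delta) = \delta\theta(\delta) + \theta(\delta)\delta$ is
null-homotopic for every $1$-cochain $\theta$ on $\AAA$.

\subsection{Obstructions}\label{parobs}
Let $C \in \Com(\AAA)$. The graded lifts of $\delta$ to $\AAA_\phi$ are the
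morphisms $\bar\delta = \delta + \epsilon\eta$ with
$\eta \in \Com(\AAA)(C,C)^1$, and
\begin{equation}\label{eqsquare}
\bar\delta \ast \bar\delta = \epsilon\bigl(\phi(\delta,\delta) + d\eta\bigr).
\end{equation}
By Lemma \ref{lemext} the coefficient of $\epsilon$ is closed, and its
cohomology class does not depend on $\eta$.

\begin{definition}
The \emph{obstruction class} $o_C \in K(\AAA)(C,C[2])$ is the class of the
coefficient of $\epsilon$ in $-\bar\delta \ast \bar\delta$. Thus
$o_C = -[\phi(\delta,\delta)]$.
\end{definition}

This is the class of \cite[\S 3.2]{L05} up to a universal sign. We follow the
convention of \cite{L08} that the curvature of $\bar\delta$ is
$-\bar\delta \ast \bar\delta$. With the opposite convention, $o_C$ has to be
replaced by $-o_C$ in the theorems below.

\begin{proposition}\label{propobs}
For $C \in \Com(\AAA)$, the following are equivalent:
\begin{enumerate}
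\item $o_C = 0$;
\item $C$ is the reduction of a complex over $\AAA_\phi$;
\item $C$ is isomorphic in $K(\AAA)$ to the reduction of a complex over
$\AAA_\phi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Formula \eqref{eqsquare} shows that (1) and (2) are equivalent, and (2) implies
(3). Suppose that $f: C \lra D$ is a homotopy equivalence and that $D$
satisfies (2), so $o_D = 0$. Equation \eqref{eqcentral} for $\hat\phi$ gives
$[f]\,o_C = o_D\,[f] = 0$. Since $[f]$ is invertible, $o_C = 0$.
\end{proof}

\begin{theorem}\label{thmlinear}
Let $\phi$ be a $2$-cocycle on $\AAA$ and let $C \in \Com(\AAA)$.
\begin{enumerate}
\item We have $\chi_{\AAA}([\phi])_C = o_C$, and this class is zero if and only
if $C$ lifts along $K(\AAA_\phi) \lra K(\AAA)$.
\item Suppose $C$ is bounded below. Let $\CCC \subset \Com(\AAA)$ be a full dg
subcategory containing $\AAA$ and $C$. Then $\chi_{\CCC}([\Phi])_C = o_C$ for
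every $2$-cocycle $\Phi$ on $\CCC$ with restriction $\phi$.
\end{enumerate}
\end{theorem}

\begin{proof}
In (1), both classes are represented by $-\phi(\delta,\delta)$, and the lifting
criterion is Proposition \ref{propobs}. Part (2) is Proposition \ref{propkey}.
\end{proof}

\begin{remark}
The proof produces the lifts explicitly. With $h$ as in Proposition
\ref{propkey}, the square of $\delta + \epsilon(\eta - h)$ is
$\epsilon(d\eta - \Phi_0(C))$. So $\eta \mapsto \delta + \epsilon(\eta - h)$ is
a bijection from the null-homotopies of $\Phi_0(C)$ to the differentials
lifting $\delta$.
\end{remark}

\subsection{Abelian categories}
Let $\aaa$ be an abelian category with enough injectives, and put
$\III = \Inj(\aaa)$. We recall which abelian deformation corresponds to a
$2$-cocycle $\phi$ on $\III$. By
\cite[Proposition 3.4, Theorems 6.16 and 8.17]{LV06}, there is a
$k[\epsilon]$-linear abelian category $\aaa_\phi$, depending up to equivalence
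only on $[\phi]$, with the following properties.
\begin{enumerate}
\item[(a)] The category $\aaa$ is the full abelian subcategory of $\aaa_\phi$
on which $\epsilon$ acts as zero.
\item[(b)] The category $\aaa_\phi$ has enough injectives, and there is an
equivalence $\Inj(\aaa_\phi) \simeq \III_\phi$ under which the functor
$\Hom_{k[\epsilon]}(k,-) = \ker\epsilon$ becomes the reduction
$\III_\phi \lra \III$.
\item[(c)] (Flatness.) For every injective $E$ of $\aaa_\phi$, the sequence
$0 \to \ker\epsilon \to E \xrightarrow{\epsilon} \ker\epsilon \to 0$ is exact.
\end{enumerate}
A \emph{deformation} of $M \in D^+(\aaa)$ is an object
$\bar M \in D^+(\aaa_\phi)$ together with an isomorphism
$\RHom_{k[\epsilon]}(k,\bar M) \cong M$. The obstruction class of $M$ is
\[
o_M = o_C \in K(\III)(C,C[2]) = \Ext^2_{\aaa}(M,M),
\]
where $C$ is a bounded below complex of injectives representing $M$. By
\eqref{eqcentral} for $\hat\phi$, it is independent of the choice of $C$.

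Let $D^+_{\dg}(\aaa) \subset \Com(\III)$ be spanned by the bounded below
complexes, and let $D^b_{\dg}(\aaa) \subset D^+_{\dg}(\aaa)$ be spanned by
those with bounded cohomology. Both dg categories are used in \cite{L08} to
define $HH^2_{\mathrm{ex}}(\aaa)$, so we let $\CCC$ be either of them. For
$c = [\Phi] \in HH^2(\CCC)$ we have, by definition,
$\chi_{\aaa}(c) = \chi_{\CCC}(c)$ and $\aaa_c = \aaa_\phi$, where $\phi$ is the
restriction of $\Phi$ to $\III$.

\begin{theorem}\label{thmabelian}
For $c \in HH^2(\CCC)$ and $M \in H^0\CCC$, we have
\[
\chi_{\aaa}(c)_M = o_M .
\]
This class is zero if and only if $M$ has a deformation in $D^+(\aaa_c)$. If
$M \in D^b(\aaa)$, every deformation of $M$ lies in $D^b(\aaa_c)$.
\end{theorem}

\begin{proof}
The equality is Theorem \ref{thmlinear}(2). By (b), the functor
$\RHom_{k[\epsilon]}(k,-)$ is identified with the reduction
$K^+(\III_\phi) \lra K^+(\III)$. So Proposition \ref{propobs} gives the lifting
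criterion, because a complex over $\III_\phi$ with bounded below reduction is
itself bounded below.

Finally, let $\bar C$ be a bounded below complex of injectives of $\aaa_c$
representing a deformation of $M$. Then $C = \ker(\epsilon: \bar C \to \bar C)$
represents $M$, and (c) gives an exact sequence of complexes
\[
0 \lra C \lra \bar C \lra C \lra 0 .
\]
If $C$ has bounded cohomology, then so has $\bar C$.
\end{proof}

This proves Theorem \ref{thmintro}.

\begin{remark}
In \cite[Corollary 4.9]{L08} one starts instead from a class in
$HH^2_{\mathrm{ab}}(\aaa) = HH^2(\III)$, and $\chi_{\aaa}$ is evaluated on a
class of $D^+_{\dg}(\aaa)$ restricting to it. Such a class exists by Lemma
\ref{lemext}, and Theorem \ref{thmabelian} gives the value $o_M$ whichever one
is chosen. So this form of the theorem also follows without knowing that
restriction is an isomorphism.
\end{remark}

\end{document}
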